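\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Sharp fixed point bounds without Floer homology]{Sharp fixed point bounds for surface symplectomorphisms without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotton-Clay determined the least number of fixed points of an area-preserving diffeomorphism in each mapping class of a compact oriented surface, both for nondegenerate and for arbitrary fixed points. His lower bounds use Floer homology. We give an elementary proof of both results. The lower bounds follow from one Poincar\'e--Birkhoff theorem for genus zero surfaces with several boundary circles, which we deduce from Brouwer's lemma and a count of winding numbers. The maps attaining the bounds are built from rational differentials with a single zero.
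\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$, with or without boundary, and let $\omega$ be an area form on it. Write $\Diff_\del(\Sigma)$ for the space of orientation-preserving diffeomorphisms that fix no boundary point. As in \cite{cc}, a \emph{mapping class} is a component $h$ of this space, so it records the twisting at the boundary. We ask how few fixed points an area-preserving map in $h$ can have.

Nielsen theory sorts the fixed points into classes $\eta$, each with an index $\ind(\eta)$ that depends only on $h$. A class contains at least one fixed point if its index is nonzero, and at least $|\ind(\eta)|$ if the fixed points are nondegenerate. The Poincar\'e--Birkhoff theorem shows that preserving area can force more.

The excess is read off from Thurston's decomposition of $h$ into periodic and pseudo-Anosov components joined by twists \cite{t,flp}. The fixed annuli between parallel twists, including twists at the boundary, also count as components. Call a component \emph{exceptional} if
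\begin{itemize}
\item it has genus zero and the map is the identity on it;
\item it is not attached, without twisting, to a pseudo-Anosov component;
\item all its boundary curves are twisted in the same direction; and
\item each boundary curve separates $\Sigma$, that is, vanishes in $H_1(\Sigma,\del\Sigma)$.
\end{itemize}
Definition \ref{exceptional} makes this precise. Let $A$ be the number of exceptional components, and let $B$ be the number of these that are annuli. We prove the two main theorems of Cotton-Clay \cite[Theorems 1.1 and 1.2]{cc}.

\begin{thm}\label{nondeg}
Among the area-preserving maps in $h$ whose fixed points are all nondegenerate, the least number of fixed points is
\[ \sum_\eta |\ind(\eta)|+2A. \]
\end{thm}

\begin{thm}\label{deg}
Among all area-preserving maps in $h$, the least number of fixed points is
\[ \#\{\eta:\ind(\eta)\neq0\}+A+B. \]
\end{thm}

\begin{remark}
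Two points in the wording of the arXiv version of \cite{cc} need care. First, periodic and pseudo-Anosov classes are listed there separately, without correction terms. For them $A=B=0$, with one exception that must be grouped with the reducible classes: the identity class of a genus zero surface with all boundary circles rotated in the same direction. Second, $B$ is described there as the number of fixed annuli, and this must mean the annuli counted in $A$. Indeed, the $n$th power of a nonseparating Dehn twist on a closed surface of genus $g$ has $n-1$ fixed annuli, while Theorem \ref{nondeg} gives it a representative with $2g-2$ fixed points.
\end{remark}

The proof in \cite{cc}, which is the only one we know of, obtains the lower bound in Theorem \ref{nondeg} from Floer homology with twisted coefficients, the computations of \cite{cc09}, and Lee's bifurcation analysis. For Theorem \ref{deg} it adds a cohomology operation and a compactness theorem of Taubes. We replace all of this by one statement: \emph{the Nielsen class of an exceptional component contains a fixed point of positive index} (Proposition \ref{positive}). The class has index at most zero, so both lower bounds follow at once. The bound on the rank of Floer homology for monotone symplectic manifolds, which \cite{cc} develops as a tool, is neither used nor reproved here.

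To find the fixed point we pass to the cover of $\Sigma$ associated with the component. Preservation of area gives chains of approximate orbits between its ends. In the universal cover, two chains that cross can be spliced. In genus zero a winding number count supplies enough crossings to produce a closed chain, and Brouwer's lemma applies. Apart from that lemma, the proof uses classical Nielsen--Thurston theory, Moser's theorem on area forms, and Chevalley's theorem on images of algebraic maps.

The closest earlier work on the method is that of Franks. He used chains and Brouwer's lemma to generalize the Poincar\'e--Birkhoff theorem \cite{f88}, and he found fixed points of positive index for maps isotopic to the identity under hypotheses on rotation vectors \cite{f96}; see also \cite{f96b} for genus zero. Our Lemmas \ref{closing} and \ref{transitive} adapt his arguments, using a general position device of Oxtoby \cite{ox}. Compactified annular covers were used to study Dehn twist classes by Le Calvez and Sambarino \cite{ls} and Le Calvez \cite{lc22}. Linked orbits appear in Handel's fixed point theorem \cite{ha}, and splicing in the forcing theory of Le Calvez and Tal \cite{lt}. Winding number functions are used in Le Calvez's work on transverse foliations \cite{lc05}. We borrow ideas from these works, but use none of their theorems other than Brouwer's lemma.

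For the upper bounds we follow \cite{cc} in perturbing a standard form map by a symplectic vector field, using flux to remove extrema. The case-by-case constructions given there are replaced by Lemma \ref{forms}. That lemma uses a weak form of a result of Gendron and Tahar \cite{gt} on residues, which we prove directly.

\subsection{Organization of the paper}

In \S\ref{background} we collect background. In \S\ref{planar} we prove the fixed point theorem in genus zero. In \S\ref{surfaces} we describe standard form maps, apply that theorem, construct the extremal maps, and deduce Theorem \ref{nondeg}. In \S\ref{degenerate} we deduce Theorem \ref{deg}.

\section{Nielsen classes, Brouwer's lemma, and small flows}\label{background}

\subsection{Nielsen classes}

A \emph{Nielsen class} of $\phi$ is a lift $F$ of $\phi$ to the universal cover $\tS$, up to conjugation by deck transformations. Its fixed points are the projections of those of $F$, and every fixed point of $\phi$ belongs to exactly one class. When there are finitely many, the index of the class is the sum of their indices. An isotopy in $\Diff_\del(\Sigma)$ carries lifts to lifts and preserves the index of each class. See \cite{j}.

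\subsection{Brouwer's lemma}

\begin{thm}[Brouwer \cite{br}; see \cite{brown} and {\cite[\S1]{f88}}]\label{brouwer}
If an orientation-preserving homeomorphism of the plane has a periodic point that is not fixed, then it has index $1$ along some Jordan curve free of fixed points. In particular, if its fixed points are isolated, one of them has positive index.
\end{thm}

\subsection{Small flows}\label{flows}

For a closed $1$-form $\beta$ vanishing near $\del\Sigma$, let $\Psi(\beta)$ be the time-one map of the $\omega$-dual vector field. It preserves area. Our sign convention is that $\beta=dH$ and $\omega=d\rho\wedge d\theta$ give $\dot\theta=\del_\rho H$ and $\dot\rho=-\del_\theta H$.

Where a vector field is $C^1$-small, the fixed points of its time-one map are its zeros (compare \cite{y}). Indeed, an orbit $\gamma$ of period $1$ lies in a chart in which the derivative of the field has norm at most $1/2$. Since $\dot\gamma$ has mean zero, $\max|\dot\gamma|\le\max|\ddot\gamma|\le\frac12\max|\dot\gamma|$, so $\gamma$ is constant. Nondegenerate zeros of such a field are nondegenerate fixed points, of index $-1$ at a saddle of $\beta$ and $+1$ at an extremum.

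A \emph{saddle of order $m$} is a point where $\beta=\im(\zeta^m\,d\zeta)$ in some complex coordinate $\zeta$. For $m=0$ this is not a zero. To \emph{split} a saddle, subtract $\epsilon\,d(\sigma\im\zeta)$, where $\sigma$ is a cutoff equal to $1$ near $\zeta=0$ and $\epsilon>0$ is small. This replaces it by $m$ nondegenerate saddles, at the roots of $\zeta^m=\epsilon$.

\section{A fixed point theorem in genus zero}\label{planar}

Let $P$ be a compact connected oriented surface of genus zero with boundary circles $c_1,\dots,c_k$, where $k\ge2$. Let $\tP$ be its universal cover and $G$ the deck group. The boundary orientation defines a \emph{forward} direction on each boundary line of $\tP$. We write $[x,\infty)$ and $(-\infty,x]$ for the two half-lines at a boundary point $x$.

\begin{thm}\label{pb}
Let $F$ be a homeomorphism of $\tP$ commuting with $G$, and let $f$ be the induced map of $P$. Assume the following.
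\begin{enumerate}
\item[(a)] $F$ preserves each boundary line and moves all its points forward.
\item[(b)] $f$ preserves a Borel measure $\mu$ on the interior of $P$ that is finite on compact sets and positive on nonempty open sets. Each $c_j$ has a collar $E_j$ with $\int(\one_{f(E_j)}-\one_{E_j})\,d\mu=0$.
\item[(c)] $\Fix F$ has finite image in $P$.
\end{enumerate}
Then $F$ has a fixed point of positive index.
\end{thm}

For $k=2$, condition (a) is the twist condition of Poincar\'e and Birkhoff.

\subsection{Chains}

Give $P$ a Riemannian metric equal to $dr^2+d\theta^2$ on a collar of the boundary, where $r$ is the distance to the boundary and $\theta$ increases forward. On the lifted collars $\theta$ is real-valued. By (a) and compactness there is an $\epsilon>0$ such that, if $r(z)\le2\epsilon$, then $z$ and $F(z)$ lie in the same lifted collar and
\begin{equation}\label{advance}
\theta(F(z))>\theta(z)+\epsilon.
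\end{equation}
Define
\[ e(z)=\min\Big\{\epsilon,\ \tfrac12\inf_{w\in\tP}\big(d(z,w)+d(w,F(w))\big)\Big\}. \]
This function is $G$-invariant, $\frac12$-Lipschitz, at most $\frac12d(z,F(z))$, and positive exactly on $X=\tP\setminus\Fix F$.

A tangent vector at $z\in X$ is \emph{allowed} if it equals $v+a\,\del_\theta$, where $|v|<e(z)$, $a\ge0$, and $a=0$ unless $r(z)<\epsilon$. The allowed vectors form an open subset of $TX$ that is convex in each fiber and contains the zero section. A \emph{jump} is a piecewise smooth path $[0,1]\to X$ whose one-sided velocities are all allowed. Jumps have three properties.

\begin{enumerate}
\item[(J1)] Any subpath of a jump, reparametrized linearly, is a jump.
\item[(J2)] A jump can be prolonged at either end by any sufficiently short path. If it ends on the boundary, it can be prolonged forward along the boundary by any distance.
\item[(J3)] No jump goes from $F(z)$ to $z$.
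\end{enumerate}

Property (J1) follows from convexity. For (J2), run the jump slightly faster and use the time saved. For (J3), suppose first that the jump meets $\{r<\epsilon\}$. Then it stays in $\{r<2\epsilon\}$ and $\theta$ decreases along it by less than $\epsilon$, contradicting \eqref{advance}. Otherwise its length $\lambda$ satisfies $\lambda<e(z)+\lambda/2$, so $\lambda<d(z,F(z))$, which is impossible.

A \emph{chain} is a sequence $z_0,\dots,z_n$ in $X$, with $n\ge1$, such that there is a jump from $F(z_i)$ to $z_{i+1}$ for each $i<n$. We then write $z_0\rightsquigarrow z_n$. This relation is transitive and $G$-invariant. The chain is \emph{closed} if $z_n=z_0$.

\begin{lemma}\label{closing}
If there is a closed chain, then $F$ has a fixed point of positive index.
\end{lemma}

\begin{proof}
Take a closed chain with $n$ minimal. Then $z_0,\dots,z_{n-1}$ are distinct, and $n\ge2$ by (J3). Perturb the points and the jumps slightly so that they lie in the interior of $\tP$. The graphs of the jumps are curves in the $3$-manifold $[0,1]\times\tP$ with distinct endpoints, so we may also assume that they are disjoint.

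Using bump functions, extend the velocities of the jumps to a time-dependent vector field with allowed values and compact support in the interior of $X$. Its time-one map $g$ sends $F(z_i)$ to $z_{i+1}$, so $gF$ has an orbit of period $n$. Every trajectory of the field in $X$ is a jump. Hence, by (J3), $gF$ has the same fixed points as $F$, and it agrees with $F$ near them. Apply Theorem \ref{brouwer} to $gF$ on the interior of $\tP$, which is a plane.
\end{proof}

\begin{lemma}\label{transitive}
For each boundary point $x$ of $\tP$ and each $j$, there is a point $y$ over $c_j$ with $x\rightsquigarrow y$.
\end{lemma}

\begin{proof}
The space $X/G$ is $P$ with finitely many interior points removed, so it is connected. Let $W\subset X/G$ be the image of $\{z:x\rightsquigarrow z\}$. It is nonempty and open, and $\overline{f(W)}\subset W$, where closures are taken in $X/G$. We show that $W=X/G$.

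If $\overline W$ meets a boundary circle, then so does $\overline{f(W)}$, and hence so does $W$. By (J2), $W$ then contains the whole circle, and so a neighborhood of it. Thus $\one_W$ differs from a sum of some of the $\one_{E_j}$ by a bounded function with compact support in the interior of $P$. Since $f$ preserves the integral of that function, (b) gives
\[ \mu(W\setminus f(W))=-\int(\one_{f(W)}-\one_W)\,d\mu=0. \]
The open set $W\setminus\overline{f(W)}$ is therefore empty. So $W=\overline{f(W)}$ is both open and closed.
\end{proof}

For a boundary point $x$, let $U(x)$ consist of $[x,\infty)$ and the endpoints of all chains starting there. Let $V(x)$ consist of $(-\infty,x]$ and the starting points of all chains ending there. By (J2), $U(x)$ is closed under following chains and under moving forward along the boundary.

\begin{lemma}[Splicing]\label{splice}
The sets $U(x)$ and $V(b)$ are path connected. If they meet, then $b\in U(x)$.
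\end{lemma}

\begin{proof}
Let $U_0=[x,\infty)$, and let $U_{n+1}$ be the set of endpoints of jumps starting in $F(U_n)$. By (J1) and induction, $U_n$ is path connected and contains $[F^n(x),\infty)$. So $U(x)=\bigcup U_n$ is path connected. The argument for $V(b)$ is the same, run backward. If the two sets meet, then $U(x)$ contains a point of $(-\infty,b]$, and hence contains $b$.
\end{proof}

\subsection{Crossings}

Now give $P$ a second metric, with geodesic boundary, which is hyperbolic if $k\ge3$ and flat if $k=2$. Distances in the rest of this section refer to this metric. Then $\tP$ is a convex subset of the hyperbolic or Euclidean plane. It compactifies to a closed disk, and its boundary lines are arcs of the boundary circle.

By Lemma \ref{transitive}, for each $j\in\ZZ/k$ we can choose $a_j\rightsquigarrow b_j$ with $a_j$ over $c_j$ and $b_j$ over $c_{j+1}$. A \emph{link} is an oriented geodesic segment from $ga_j$, its \emph{tail}, to $gb_j$, its \emph{head}, where $g\in G$. The links form a locally finite family. The next lemma is where genus zero is used.

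\begin{lemma}\label{crossing}
There is an $R$ such that every geodesic segment of length $R$ that does not run along a link or along the boundary is crossed by links in both directions.
\end{lemma}

\begin{proof}
Embed $P$ in the plane. The links project to arcs $\beta_1,\dots,\beta_k$, with $\beta_j$ running from $c_j$ to $c_{j+1}$. Together with $\del P$ they form a finite connected graph, so they cut $P$ into finitely many disks. Hence the links cut $\tP$ into regions of bounded diameter. The number of links crossing a segment therefore tends to infinity with its length, uniformly in the segment.

On the other hand, the $\beta_j$ can be joined by arcs of $\del P$ to form a closed plane curve. The signed number of links crossing a segment, whose endpoints we may take to be interior and off the links, is the difference of the winding numbers of this curve about the two projected endpoints. It is therefore bounded. So both signs occur on every sufficiently long segment.
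\end{proof}

\begin{proof}[Proof of Theorem \ref{pb}]
By Lemma \ref{closing} it suffices to find a closed chain. Suppose there is none. Choose a boundary line $L$ and a point $x\in L$ that is not an endpoint of a link, and put $U=U(x)$. Then
\[ U\cap L=[x,\infty). \]
Indeed, a chain from $[x,\infty)$ to a point of $L$ behind $x$ could be closed by (J2).

Order the boundary points of $\tP$ by going forward once around the circle, starting at $x$. Increase the constant $R$ of Lemma \ref{crossing} until every link is shorter than $R$ and some link has its tail in $[x,\infty)$ within distance $R$ of $x$. The head of that link is in $U\setminus L$, within $2R$ of $x$.

Among the finitely many heads that lie in $U$ and within $2R$ of $x$, let $b$ be the \emph{last}. It is not on $L$, because $U\cap L$ precedes all the other boundary lines. Move forward from $b$ along its line to a point $y$ that is not an endpoint of a link and has $d(x,y)>R$. Then $y\in U$.

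Apply Lemma \ref{crossing} to the initial portion of length $R$ of the geodesic from $x$ to $y$. It is crossed by a link whose tail $a'$ comes before $y$ and whose head $b'$ comes after $y$. In particular $d(x,b')\le2R$. By Lemma \ref{splice} there is a path from $x$ to $y$ in $U$, and a path from $a'$ to $b'$ in $V(b')$. Their endpoints alternate on the circle, so the paths meet. Hence $b'\in U$, contradicting the choice of $b$.
\end{proof}

\section{Fixed points in a mapping class}\label{surfaces}

\subsection{Standard form maps and their Nielsen classes}

By Thurston's theorem \cite{t,flp}, $\Sigma$ is a union of \emph{pieces} of negative Euler characteristic and of disjoint annuli. There is one annulus around each curve of a minimal reducing system and one along each boundary circle. A representative of $h$ permutes these, and its first return map to each piece is periodic or pseudo-Anosov. We choose a smooth area-preserving model $\phi_0$, along the lines of \cite{gk,cc09}. On a cycle of pieces we specify the first return map and transport the structure around the cycle. Below, $\theta\in\RR/2\pi\ZZ$, and the area form is $d\rho\wedge d\theta$ in all coordinates called $(\rho,\theta)$.

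\emph{Periodic pieces.} Take an isometry of a hyperbolic metric with geodesic boundary. It acts by rigid rotations in suitable collar coordinates $(\rho,\theta)$.

\emph{Pseudo-Anosov pieces.} Collapse the boundary circles to marked points, so that the map is affine for a singular flat metric. At a singular or marked point with $p$ prongs, use polar coordinates $(\rho,\theta)$ with $\rho$ proportional to the squared distance. In these coordinates at the point and its image, the map is the time-one map of a Hamiltonian $\kappa\rho\cos p\theta$, with $\kappa>0$, followed by a rotation through a multiple of $2\pi/p$.

Replace $\kappa\rho$ by a smooth function $u(\rho)$ that vanishes for $\rho\le\rho_0$, has $u'>0$ for $\rho>\rho_0$, and equals $\kappa\rho$ outside a small disk. The new map is a rigid rotation on $\{\rho\le\rho_0\}$, so it is smooth in the coordinate $\sqrt{2\rho}\,e^{i\theta}$. Remove a smaller disk about each marked point to restore the boundary.

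This creates no fixed points with $\rho>\rho_0$. Indeed, the flow preserves each ray $\cos p\theta=0$ and each sector between consecutive rays, and a nontrivial rotation moves each of them off itself. If the rotation is trivial, note that $\rho$ is strictly monotone along orbits in the rays, and $\theta$ is strictly monotone along orbits in the sectors.

\emph{Annuli.} Use coordinates $(\rho,\theta)$, with $|\rho|\le1$, that continue those of the adjacent collars up to sign and translation. Map each annulus to its image by
\[ (\rho,\theta)\mapsto\pm(\rho,\theta+\tau(\rho)). \]
Here $\tau$ is weakly monotone and constant near the ends, and each set $\tau^{-1}(2\pi n)$ is empty or an interval of positive length. On invariant circles of $\del\Sigma$ we require $\tau\notin2\pi\ZZ$. The end values of $\tau$ can be chosen so that $\phi_0\in h$, because the components of $\Diff_\del(\Sigma)$ within one ordinary mapping class differ by full twists at the boundary.

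The map $\phi_0$ preserves the area form obtained by gluing. By Moser's theorem (see \cite{ba} for the case with boundary), after rescaling and conjugating by a diffeomorphism isotopic to the identity we may assume that this form is $\omega$.

The set $\Fix\phi_0$ consists of finitely many nondegenerate points and finitely many disjoint compact connected subsurfaces, which we call \emph{blocks}. Each boundary circle of a block has collar coordinates $(\rho,\theta)$, with the block on the side $\rho\le0$, in which $\phi_0$ is the time-one map of
\begin{equation}\label{collar}
H=s\,u(\rho)\cos p\theta,\qquad u=0\text{ for }\rho\le0,\quad u'>0\text{ for }\rho>0.
\end{equation}
If the circle lies in a pseudo-Anosov piece, then $p\ge1$ and $s=1$. If it lies in an annulus, then $p=0$ and $s=\pm1$ is the direction of twisting, measured against the boundary orientation of the block.

\begin{defn}\label{exceptional}
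A block is \emph{exceptional} if it has genus zero and its boundary circles all have $p=0$, all have the same sign $s$, and all separate $\Sigma$.
\end{defn}

Up to collars, these are the exceptional components of the introduction. The boundary circles of an exceptional block are essential in $\Sigma$, so there are at least two of them.

The next lemma is essentially due to Jiang and Guo \cite{jg}; see also \cite{bk,cc09}. We include a proof for our model.

\begin{lemma}\label{classes}
Distinct components of $\Fix\phi_0$ lie in distinct Nielsen classes.
\end{lemma}

\begin{proof}
We show that $\Fix F$ is connected for each lift $F$ of $\phi_0$. Suppose $F$ preserves a lifted piece $\widetilde Z$. Consider the fixed points of $F$ in $\widetilde Z$ and the boundary lines of $\widetilde Z$ that $F$ preserves. We claim that if there are at least two such objects, then they all lie in one component of $\Fix F$.

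On a periodic piece, an orientation-preserving isometry that preserves two such objects is the identity. On a pseudo-Anosov piece, each object determines a fixed point of the corresponding lift of the singular affine map. This lift acts on the completed universal cover of the punctured piece, in which boundary lines have become cone points of infinite angle. That space is CAT(0), and affine maps take its geodesics to geodesics. If there were two fixed points, the first straight segment of the geodesic between them would be mapped onto itself. This is impossible, since the derivative has no eigenvalue of modulus $1$. So all the objects come from one point. As there are two objects, they lie in a lifted disk or collar $\{\rho\le\rho_0\}$ on which the rotation is trivial. This proves the claim.

The fixed set of $F$ in a lifted annulus is also connected: it is empty, a substrip (by monotonicity of $\tau$), or a single point (when the sign is $-$).

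Now let $x,y\in\Fix F$. Let $\ell_1,\dots,\ell_n$ be the boundary lines of lifted pieces that separate $x$ from $y$, listed in order. Each is preserved by $F$. Consecutive terms of $x,\ell_1,\dots,\ell_n,y$ lie in a common invariant lifted piece or annulus, and each $\ell_i$ shares a piece with one of its neighbors. By the claim, every $\ell_i$ is fixed pointwise. By the claim and the preceding paragraph, consecutive terms lie in the same component of $\Fix F$.
\end{proof}

Write $\eta_S$ for the Nielsen class of a block $S$.

\subsection{A fixed point of positive index}

\begin{prop}\label{positive}
Let $\phi\in h$ preserve area and have finitely many fixed points, and let $S$ be an exceptional block. Then $\phi$ has a fixed point of positive index in the class $\eta_S$.
\end{prop}

\begin{proof}
Reversing the orientation of $\Sigma$ if necessary, assume $s=1$ on $\del S$. Let $\widetilde S\subset\tS$ be a component of the preimage of $S$, and let $G\cong\pi_1(S)$ be its stabilizer. The lift $F_0$ of $\phi_0$ that fixes $\widetilde S$ pointwise commutes with $G$. Choose a smooth isotopy $\phi_t$ from $\phi_0$ to $\phi$ in $\Diff_\del(\Sigma)$, and lift it to $F_t$. Each $F_t$ commutes with $G$, and $F=F_1$ represents $\eta_S$.

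A hyperbolic metric on $\Sigma$ with geodesic boundary compactifies $\tS$ to a closed disk, by adding ideal points. Each $F_t$ extends to a homeomorphism of this disk, and the action on ideal points does not depend on $t$ (Nielsen; see \cite{cb}). This action fixes the limit set of $G$ pointwise. Remove the limit set from the disk and call the result $\tP$. Then $P=\tP/G$ is a compact surface, consisting of $S$ with a collar attached to each boundary circle. Its interior is the interior of $\tS/G$. We check the hypotheses of Theorem \ref{pb}.

(a) A boundary line $I$ of $\tP$ lies behind a boundary line of $\widetilde S$, and the latter lies in a lifted annulus. Let $\ell$ be the edge of that lifted annulus on the side of $I$. Since $\tau$ is monotone and $s=1$, the map $F_0$ translates $\ell$ forward by a positive amount.

If $\ell\subset\del\tS$, then $\ell=I$. No $F_t$ has a fixed point on $I$, so $F$ also moves $I$ forward.

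Otherwise $\ell$ borders a lifted piece $\widetilde Z$, and the amount is $2\pi n/m$ for some positive integers $m,n$. Let $T\in G$ be the forward generator of the stabilizer of $I$. Then $T^{-n}F_0^m$ fixes $\ell$ pointwise. It also fixes an ideal point $\xi\in I$. For a periodic piece, it is the identity on $\widetilde Z$, and we take $\xi$ to be an endpoint of another boundary line of $\widetilde Z$. For a pseudo-Anosov piece, take a prong of the singular model issuing from $\ell$. It is a quasi-geodesic ray that moves arbitrarily far from $\ell$, so it converges to a point $\xi\in I$. The corresponding lift of the singular model preserves the prong and has the same action at infinity.

Thus $F^m(\xi)=T^n(\xi)$. So $F|_I$ has positive translation number, and therefore moves every point of $I$ forward. (This is the usual description of a fractional Dehn twist coefficient as a translation number; see \cite[Theorem 4.16]{ik}.)

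(b) Let $\mu$ be the lifted area, and let $f_t$ be the map of $P$ induced by $F_t$. A boundary circle $c$ of $S$ cuts off a collar $E$ of $P$. Since $c$ separates $\Sigma$, it also cuts off a subsurface $\Sigma'\subset\Sigma$ on the same side. Both $E$ and $\Sigma'$ are invariant at time $0$. Hence
\[ \int(\one_{f_t(E)}-\one_E)\,d\mu=\area(\phi_t(\Sigma'))-\area(\Sigma'), \]
because each side is the signed area swept out by $c$ up to time $t$, and this is the same in $\Sigma$ and in the cover. At $t=1$ the right side is zero.

(c) By (a), the image of $\Fix F$ is a compact subset of the interior of $P$. It is discrete because the fixed points of $\phi$ are isolated, so it is finite.

Theorem \ref{pb} gives a fixed point of $F$ of positive index. Its projection to $\Sigma$ has the same index.
\end{proof}

\subsection{Maps attaining the bounds}

Let $S$ be a compact connected oriented surface other than the sphere, with collar coordinates $(\rho,\theta)$ at each boundary circle $c_j$. Suppose we are given integers $p_j\ge0$, signs $s_j$, and real numbers $a_j$ with $\sum a_j=0$. Call these data \emph{obstructed} if $S$ has genus zero, all $p_j$ and $a_j$ vanish, and all $s_j$ are equal. Put
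\[ m=\sum p_j-\chi(S). \]

\begin{lemma}\label{forms}
There is a closed $1$-form $\alpha$ on $S$, extending across the boundary, that near each $c_j$ equals $d(v_j(\rho)\cos p_j\theta)+a_j\,d\theta$, where
\begin{equation}\label{signs}
v_j'>0\ \text{ and }\ p_jv_j>|a_j|\quad\text{if }p_j\ge1,\qquad\qquad s_jv_j'>0\quad\text{if }p_j=a_j=0.
\end{equation}
If the data are unobstructed, its only zero is a saddle of order $m$. If they are obstructed, its only zeros are a saddle of order $m+1$ and a nondegenerate extremum.
\end{lemma}

\begin{proof}
First suppose that $S$ has genus zero and $n$ boundary circles, and that the data are unobstructed. Then $M=\sum(p_j+1)=m+2$ is at least $2$. For distinct points $z_1,\dots,z_n\in\CC$ put
\[ q(z)=\prod_j(z-z_j)^{-p_j-1},\qquad r_j=-\Res_{z_j}q. \]
The differential $q\,dz$ vanishes to order $m$ at infinity and has no other zero on the Riemann sphere.

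We claim that the algebraic map $(z_j)\mapsto(r_j)$, which takes values in the hyperplane $\sum r_j=0$, has rank $n-1$. Let $(\dot z_j)$ be in the kernel of its derivative. Then the variation
\[ \dot q=q\sum_j\frac{(p_j+1)\dot z_j}{z-z_j} \]
has no residues, so $\dot q=Q'$ for a rational function $Q$ vanishing at infinity. This $Q$ has poles of order at most $p_j+1$ at the $z_j$, and it is $O(z^{-M})$ at infinity. So $Q/q$ is entire and bounded, hence a constant $C$. Then $\dot q=Cq'$, which gives $\dot z_j=-C$ for all $j$. The kernel is thus at most one-dimensional, proving the claim.

By Chevalley's theorem, the image contains the complement of a proper algebraic subset of the hyperplane. Consider the real vectors $(b_j)$ with $\sum b_j=0$ and with $s_jb_j>0$ whenever $p_j=a_j=0$. Since the data are unobstructed, they form a nonempty open subset of the real hyperplane. The corresponding points $(a_j+ib_j)$ therefore lie in no proper algebraic subset of the complex one. So we can choose the $z_j$ such that $r_j=a_j+ib_j$ for one such vector.

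Near $z_j$ use a coordinate $w=C_j/(z-z_j)$, and put $\theta=\arg w$. For a suitable constant $C_j$,
\[ \im(q\,dz)=d(v_j\cos p_j\theta)+a_j\,d\theta+dg_j,\qquad
v_j=\begin{cases}|w|^{p_j}&p_j\ge1,\\ b_j\log|w|&p_j=0.\end{cases} \]
As $w\to\infty$ we have $g_j=O(|w|^{p_j-1}\log|w|)$ and $|dg_j|=O(|w|^{p_j-2})$. The remaining terms together have norm comparable to $|w|^{p_j-1}$. So for large $R$ we can cut off $g_j$ between $|w|=R$ and $|w|=2R$ without creating zeros. Delete the disks $|w|>3R$. Identify what remains with $S$, preserving orientation, so that $w=(3R+\rho)e^{i\theta}$ near $c_j$. The resulting form satisfies \eqref{signs} for large $R$.

If $S$ has positive genus, cut it along disjoint circles to get a connected surface of genus zero. Give the two copies of each circle the data $p=0$ and $a=\pm1$. The new data are unobstructed and have the same $m$. On both sides of a cut the form is $d\theta$ plus a function of $\rho$ times $d\rho$. Interpolating between the two functions glues the forms without creating zeros.

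If the data are obstructed, remove a disk, and give the new circle $p=a=0$ and the sign opposite to the others. The new data are unobstructed, and $m$ has increased by one. Near the new circle the form is $dv(\rho)$ with $v'\ne0$. It extends over the disk with one nondegenerate extremum.
\end{proof}

\begin{prop}\label{construction}
There are area-preserving maps $\psi,\psi'\in h$, with all fixed points of $\psi$ nondegenerate, that have the following numbers of fixed points in the Nielsen class $\eta$ of each component of $\Fix\phi_0$. They have no other fixed points.
\begin{center}
\begin{tabular}{l|c|c|c}
component & $\ind(\eta)$ & for $\psi$ & for $\psi'$\\ \hline
isolated point & $\pm1$ & $1$ & $1$\\
block, not exceptional & $-m$ & $m$ & $\min(m,1)$\\
exceptional block $S$ & $-m=\chi(S)\le0$ & $m+2$ & $2$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Each nonseparating circle in $\Sigma$ meets some closed curve exactly once. Taking a generic linear combination of Poincar\'e duals of such curves, we get a closed $1$-form $\alpha_0$ that vanishes near $\del\Sigma$ and has nonzero integral over every nonseparating boundary circle of a block. Its integral over any separating circle is zero.

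On each block, take $p_j$ and $s_j$ from \eqref{collar}, and put $a_j=\frac1{2\pi}\int_{c_j}\alpha_0$. These data are obstructed exactly when the block is exceptional. The forms given by Lemma \ref{forms} differ from $\alpha_0$ by exact forms in the collars. So they extend to a closed form $\alpha$ on $\Sigma$ equal to $\alpha_0$ away from the blocks. To construct $\psi$, split the saddles of $\alpha$ on the blocks as in \S\ref{flows}. To construct $\psi'$, leave them unsplit.

Extend the Hamiltonians \eqref{collar} to a smooth function $H$ that is zero on the blocks and supported near them. For $\delta\ge0$ put
\[ \phi_\delta=\Psi(dH+\delta\alpha)\circ\Psi(dH)^{-1}\circ\phi_0. \]
This is a smooth family of area-preserving maps in $h$, starting at $\phi_0$.

On a small open neighborhood $N$ of the blocks, independent of $\delta$, we have $\phi_\delta=\Psi(dH+\delta\alpha)$. All derivatives of $H$ vanish on the blocks. So if $N$ and $\delta$ are small, \S\ref{flows} shows that the fixed points in $N$ are the zeros of $dH+\delta\alpha$. Let $\delta>0$. On the blocks these are the zeros of $\alpha$. In a collar,
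\[ dH+\delta\alpha=(su'+\delta v')\cos p\theta\,d\rho+\big(\delta a-p(su+\delta v)\sin p\theta\big)\,d\theta. \]
If $p\ge1$, then $s=1$, and by \eqref{signs} the first coefficient vanishes only where $\cos p\theta=0$. At those points the second is nonzero, again by \eqref{signs}. If $p=0$, the second coefficient is nonzero when $a\ne0$, and the first is nonzero when $a=0$. So there are no zeros in the collars.

Outside $N$, for small $\delta$, the only fixed points are the continuations of the isolated nondegenerate fixed points of $\phi_0$. Each fixed point of $\phi_\delta$ therefore lies in the Nielsen class of the component of $\Fix\phi_0$ from which it arose. These classes are distinct by Lemma \ref{classes}. The numbers in the table follow from Lemma \ref{forms}, and the indices follow by counting the fixed points of $\psi$ with sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
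Let $\phi\in h$ preserve area and have nondegenerate fixed points. These are finite in number and have index $\pm1$, so each class $\eta$ contains at least $|\ind(\eta)|$ of them. The $A$ exceptional blocks give distinct classes. Each such class has index at most zero, and by Proposition \ref{positive} it contains a point of index $+1$. It therefore contains at least $|\ind(\eta)|+1$ points of index $-1$, and so at least $|\ind(\eta)|+2$ points in all. Summing over classes gives the lower bound. The map $\psi$ of Proposition \ref{construction} attains it.
\end{proof}

\section{Degenerate fixed points}\label{degenerate}

\begin{proof}[Proof of Theorem \ref{deg}]
Let $\phi\in h$ preserve area. We may assume that it has finitely many fixed points. Each class of nonzero index contains at least one of them. The class of an exceptional block $S$ contains a point of positive index, by Proposition \ref{positive}. Its total index is $\chi(S)\le0$, so it contains a second point.

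If $S$ is not an annulus, its class has nonzero index, and these two points are one more than Nielsen theory requires. If $S$ is an annulus, its class has index zero, and they are two more. Hence $\phi$ has at least
\[ \#\{\eta:\ind(\eta)\ne0\}+(A-B)+2B \]
fixed points. The map $\psi'$ of Proposition \ref{construction} has exactly this many.
\end{proof}

\end{document}
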